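\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}

\newtheorem{Th}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Prop}{Proposition}
\newtheorem{Cor}{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\Span}{\mathrm{Span}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\unk}{\{1,\ldots,k\}}

\title{Nesterenko's criterion for vectors\\ with repeated exponents and with gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fischler's criterion bounds from below the rational rank of a family of vectors in $\R^k$, given integer linear forms of height at most $Q_n$ whose values at $k$ points have sizes $Q_n^{-\tau_1},\ldots,Q_n^{-\tau_k}$. It requires the $\tau_j$ to be distinct and $\log Q_{n+1}/\log Q_n$ to tend to 1. We remove both assumptions, and find the optimal bound for all exponents and every finite upper limit of this ratio. When the ratio tends to 1 and the $k$ sequences of values satisfy no linear relation for large $n$, the optimal bound is $k+T+\rho/(1+\rho)$, where $T$ is the sum of the distinct exponents and $\rho$ is the least repeated one. We also give a uniformity condition under which repeated exponents count with their full multiplicity.
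\end{abstract}

\section{Introduction}

Nesterenko's linear independence criterion \cite{Nes} is the Diophantine tool behind the theorem of Rivoal \cite{Riv} and Ball--Rivoal \cite{BR} that the numbers $\zeta(3),\zeta(5),\ldots$ span an infinite-dimensional space over $\Q$. In order to study the distribution of the irrational ones \cite{Fdis}, Fischler \cite{F} extended it to linear forms that are small at several points.

The setting is as follows. We are given $e_1,\ldots,e_k\in\R^p$, real numbers $\tau_1,\ldots,\tau_k>0$, an increasing sequence $(Q_n)$ of positive integers, and linear forms $L_n$ on $\R^p$ with integer coefficients, such that
\begin{equation}\label{eqhyp}
\norm{L_n}\leq Q_n^{1+o(1)}\qquad\mbox{and}\qquad |L_n(e_j)|=Q_n^{-\tau_j+o(1)}\quad(1\leq j\leq k).
\end{equation}
One looks for a lower bound on the dimension $s$ of a subspace $F\subset\R^p$, defined over $\Q$, containing all the $e_j$. The least such $s$ is the rank over $\Q$ of the $p$ columns of the matrix with rows $e_1,\ldots,e_k$ (see \cite[Lemma 1]{F}). Fischler proves that
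\begin{equation}\label{eqF}
s\geq k+\tau_1+\ldots+\tau_k
\end{equation}
under two further assumptions: the $\tau_j$ are pairwise distinct, and $Q_{n+1}=Q_n^{1+o(1)}$. In this range \eqref{eqF} is optimal \cite{FHKL}. Both assumptions are kept in Dauguet's Nesterenko-type extension \cite{Dau} of the case $k=p-1$. Criteria in the style of Siegel, such as \cite[Proposition 1]{F} or those of Marcovecchio \cite{Mar}, avoid them, but require instead the non-vanishing of suitable determinants.

\bigskip

Our first result dispenses with both assumptions. For $\theta\geq1$ we put
$$T_\theta=\min\Big(x_1+\frac{x_2}{\theta}+\ldots+\frac{x_h}{\theta^{h-1}}\Big),$$
where $x_1\leq\ldots\leq x_h$ runs through the sorted sublists of $\tau_1,\ldots,\tau_k$ in which every value $\tau_j$ still occurs at least once. If the $\tau_j$ are distinct there is only one such list. For $\theta=1$ we get the sum $T=T_1$ of the distinct values. For $\theta>1$ the minimum may involve repetitions: the exponents $1,1,10$ give $T_2=1+\frac12+\frac{10}4$.

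\begin{Th}\label{thgap}
Let $\tau_1,\ldots,\tau_k>0$ and $\theta\geq1$ be real numbers.
\begin{enumerate}
\item[$(i)$] Assume that $e_1,\ldots,e_k$ are linearly independent, that \eqref{eqhyp} holds, and that $Q_{n+1}\leq Q_n^{\theta+o(1)}$. Then $s>k$ and
\begin{equation}\label{eqgap}
\theta+\theta^2+\ldots+\theta^{s-k}\geq T_\theta.
\end{equation}
\item[$(ii)$] Conversely, if an integer $s>k$ satisfies \eqref{eqgap}, then there exist $e_j$, $Q_n$, $L_n$ as in $(i)$ with $p=s$.
\end{enumerate}
\end{Th}

For $k=1$ and $\theta>1$, Nesterenko's theorem with two exponents (see \cite{Nes}, or \cite[\S4]{GM}) gives $s\geq(1+\tau_1)/(1+\tau_1-\tau_1/\theta)$. This quantity stays below $\theta/(\theta-1)$, whereas \eqref{eqgap} forces $s$ to tend to infinity with $\tau_1$. Still for $k=1$, the polynomial in \eqref{eqgap} is the one in the inequality of Marnat and Moshchevitin \cite{MM} between ordinary and uniform exponents, although our forms need not be best approximations.

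\bigskip

Let us return to $\theta=1$. Theorem \ref{thgap} then reads $s\geq k+T$; this special case can also be extracted from \cite[Theorem 3]{F}, by including the $e_j$ in the auxiliary basis used there. Repeated exponents are lost for a trivial reason, namely that $L_n(e_1)=L_n(e_2)$ may hold for all $n$. One would expect \eqref{eqF} to come back once such relations are forbidden, or at least once no linear combination of the $e_j$ gives abnormally small values. This is false, and the exact answer is the following.

\begin{Th}\label{threp}
Let $0<\tau_1\leq\ldots\leq\tau_k$ be real numbers, not pairwise distinct. Let $T$ be the sum of the distinct values, and $\rho$ the least value which occurs more than once.
\begin{enumerate}
\item[$(i)$] Assume that \eqref{eqhyp} holds with $Q_{n+1}=Q_n^{1+o(1)}$, and that for each non-zero $\lambda\in\R^k$ we have $L_n(\lambda_1e_1+\ldots+\lambda_ke_k)\neq0$ for infinitely many $n$. Then
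\begin{equation}\label{eqrep}
s\geq k+T+\frac{\rho}{1+\rho}.
\end{equation}
\item[$(ii)$] Conversely, if an integer $s$ satisfies \eqref{eqrep}, then there exist $e_j$, $Q_n$, $L_n$ as in $(i)$ with $p=s$, such that moreover $L_n(e_{j+1})=o(L_n(e_j))$ for $1\leq j<k$.
\end{enumerate}
\end{Th}

In the examples of $(ii)$, every non-zero combination $e=\sum\lambda_je_j$ satisfies $|L_n(e)|=Q_n^{-\tau_i+o(1)}$, where $i$ is the least index with $\lambda_i\neq0$. So even this much stronger assumption does not improve \eqref{eqrep}. What restores \eqref{eqF} is a lower bound which is \emph{uniform} in $e$. It holds, for instance, when the values that share an exponent oscillate with different frequencies. This leads to Theorem \ref{thgal} below, which contains Theorem \ref{threp} $(i)$ and the whole of Fischler's general criterion \cite[Theorem 3]{F}.

We leave one case open. If $\theta>1$ and some exponent is repeated, we do not determine how much \eqref{eqgap} can be improved under the additional non-vanishing assumption of Theorem \ref{threp}.

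\bigskip

Our lower bounds on $s$ do not rely on Minkowski's theorem, which is the tool of \cite{FZ} and \cite{F}. We extract a basis from $L_N,L_{N-1},\ldots$ in this order and estimate one determinant, as in Siegel's method. Minors of the linear forms appear also in Amoroso's proof of Nesterenko's criterion (see \cite{Col} and \cite{Cha}).

The general criterion is stated in \S\ref{secstate}, and all lower bounds are proved in \S\ref{secproof}. In \S\ref{secopt} we construct the examples, and give consequences for complex numbers and for simultaneous approximation.

\section{Statement of the general criterion}\label{secstate}

In this section $(Q_n)$ is an increasing sequence of positive integers with $Q_{n+1}=Q_n^{1+o(1)}$, and $\Psi(Q)$ is the largest $n$ such that $Q_n\leq Q$. The forms $L_n$ may have \emph{rational} coefficients. We are given $\tau_1,\ldots,\tau_k>0$ such that
$$|L_n(e_j)|\leq Q_n^{-\tau_j+o(1)}\qquad(1\leq j\leq k).$$
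We call a non-empty set $J\subset\unk$ \emph{uniform} if, for any $\eps\in(0,1)$ and any real $Q$ large enough in terms of $\eps$,
\begin{equation}\label{equnif}
\max_{n\,:\,Q^{1-\eps}<Q_n\leq Q}\Big|L_n\Big(\sum_{j\in J}\lambda_je_j\Big)\Big|\geq\max_{j\in J}|\lambda_j|Q^{-\tau_j-\eps}\qquad\mbox{for all }\lambda\in\R^J.
\end{equation}
To measure denominators, let $M_n$ be the group of all $x\in\Z^p$ such that $L_1(x),\ldots,L_n(x)$ are integers. For a subspace $F$ defined over $\Q$, put
$$\gamma(F)=\limsup_{n\to\infty}\frac{\log\,[F\cap\Z^p:F\cap M_n]}{\log Q_n}.$$
For forms with integer coefficients, $M_n=\Z^p$ and $\gamma(F)=0$.

\begin{Th}\label{thgal}
Assume that $e_1,\ldots,e_k$ are linearly independent and that $J$ is uniform. Let $(v_1,\ldots,v_p)$ be a basis of $\R^p$ and let $\sigma_1\geq\ldots\geq\sigma_p\geq0$ satisfy $|L_n(v_i)|\leq Q_n^{\sigma_i+o(1)}$ for all $i$. Let $F$ be a subspace of dimension $k+m$, defined over $\Q$, containing $e_1,\ldots,e_k$.
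\begin{enumerate}
\item[$(i)$] We have
$$\sigma_1+\ldots+\sigma_m+\gamma(F)\geq\sum_{j\in J}\tau_j.$$
\item[$(ii)$] Let $Z$ be the space of those $e\in\Span_\R(e_1,\ldots,e_k)$ such that $L_n(e)=0$ for all large $n$. If $m\geq1$ and $\dim Z<k-|J|$, then with $\rho=\min_{j\notin J}\tau_j$ we have
$$\sigma_1+\ldots+\sigma_m+\gamma(F)\geq\sum_{j\in J}\tau_j+\frac{\rho\,\sigma_m}{\rho+\sigma_m}.$$
\item[$(iii)$] Let $\eps>0$, and let $Q$ be large enough in terms of $\eps$. Then no non-zero point of $M_{\Psi(Q)}$ has the form $\sum_{j=1}^k\lambda_je_j+\sum_{i=1}^p\mu_iv_i$ with
$$|\lambda_j|\leq Q^{\tau_j-\eps}\ \ (j\in J),\qquad|\lambda_j|\leq Q^{-\eps}\ \ (j\notin J),\qquad|\mu_i|\leq Q^{-\sigma_i-\eps}\ \ (1\leq i\leq p).$$
\end{enumerate}
\end{Th}

In particular \eqref{eqF} follows from \eqref{eqhyp} whenever $\unk$ is uniform, whether the $\tau_j$ are distinct or not. Uniformity can be checked as follows.

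\begin{Prop}\label{propunif}
\begin{enumerate}
\item[$(a)$] If all non-empty sets $\{j\in J:\tau_j=\tau\}$ are uniform, then so is $J$.
\item[$(b)$] Assume that for all $j\in J$ we have $\tau_j=\tau$ and
$$L_n(e_j)=A_nB_{j,n}\big(\cos(n\omega_j+\varphi_j)+o(1)\big),$$
where $|A_n|=Q_n^{-\tau+o(1)}$, $B_{j,n}=Q_n^{o(1)}$ and $B_{j,n+1}/B_{j,n}\to1$. If the sequences $(\cos(n\omega_j+\varphi_j))_{n\in\Z}$, $j\in J$, are linearly independent over $\R$, then $J$ is uniform.
\end{enumerate}
\end{Prop}

Under \eqref{eqhyp} every singleton is uniform, hence so is a set $J$ containing one index for each value of the exponents. Therefore Theorem \ref{threp} $(i)$ follows from Theorem \ref{thgal}, with $\sigma_i=1$ and $Z=\{0\}$.

\bigskip

Let us explain how \cite[Theorem 3]{F} is recovered. There the $\tau_j$ are distinct, the coefficients $\ell_{i,n}$ of $L_n$ are integers, and $|L_n(e_j)|=Q_n^{-\tau_j+o(1)}|\cos(n\omega_j+\varphi_j)+o(1)|$, where no cosine vanishes identically. By Proposition \ref{propunif} the set $\unk$ is uniform; the condition $Q_{n+1}=Q_n^{1+O(1/n)}$, imposed in \cite{F} in the oscillating case, is not needed. Thus for $\lambda\neq0$ the sequence $L_n(\sum\lambda_je_j)$ tends to 0 without being eventually zero. So the $e_j$ are independent and span no non-zero rational point. This is Fischler's conclusion $(ii)$, and it gives $s>k$.

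His theorem involves also divisors $\delta_{i,n}=Q_n^{d_i+o(1)}$ of $\ell_{i,n}$, with $d_p\leq\sigma_p$. Put $\Delta_{i,n}=\delta_{p,n}/\delta_{i,n}$. Among his divisibility conditions we use only $\delta_{i,n}\mid\delta_{i+1,n}$ and $\Delta_{i,n}\mid\Delta_{i,n+1}$. Apply Theorem \ref{thgal} to the forms $L_n/\delta_{p,n}$, with exponents $\tau_j+d_p$ and $\sigma_i-d_p$. Then $M_n\supset\bigoplus_i\Delta_{i,n}\Z$. A subgroup of $\bigoplus_i\Z/\Delta_{i,n}\Z$ with $s$ generators has order at most $\Delta_{1,n}\cdots\Delta_{s,n}$, so that $\gamma(F)\leq\sum_{i\leq s}(d_p-d_i)$. Hence $(i)$ yields
$$\sigma_1+\ldots+\sigma_{s-k}\geq\tau_1+\ldots+\tau_k+d_1+\ldots+d_s,$$
which is his conclusion $(i)$. His conclusion $(iii)$ concerns points $x$ with $\delta_{i,\Psi(Q)}x_i\in\Z$ for all $i$; it follows from ours, applied to $\delta_{p,\Psi(Q)}x$ with $\eps/2$.

\section{Proof of the criteria}\label{secproof}

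We write $t_n=\log Q_n$. Proposition \ref{propunif} and Theorem \ref{thgal} are proved in \S\S\ref{subunif}--\ref{subiii}, and Theorem \ref{thgap} $(i)$ in \S\S\ref{sublem}--\ref{subgap}.

\subsection{Extracting a basis backwards}\label{subjump}

Consider the restrictions to $F$ of the forms $L_n$, and fix $N$. We say that $n\leq N$ is a \emph{jump relative to $N$} if $L_n$ is not in the span of $L_{n+1},\ldots,L_N$. If $n_1>n_2>\ldots$ are the jumps, then $n_l$ is the largest $n$ such that $L_n,\ldots,L_N$ have rank $l$, and the $L_{n_l}$ make up a basis of the span of all $L_n$ with $n\leq N$.

Any $L_n$ with $n_l<n\leq N$ is a combination of $L_{n_1},\ldots,L_{n_{l-1}}$. Consequently, \emph{a determinant with rows $L_{n_1},L_{n_2},\ldots$ is unchanged if we add to each $L_{n_l}$ an arbitrary real combination of the $L_n$ with $n_l<n\leq N$.}

\subsection{Proof of Proposition \ref{propunif}}\label{subunif}

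$(a)$ Let $t=\log Q$ and $\lambda\neq0$. For each value $\tau$ such that $\lambda^{(\tau)}=\max\{|\lambda_j|:j\in J,\ \tau_j=\tau\}$ is non-zero, put $f_\tau(x)=\log\lambda^{(\tau)}-\tau x$. These affine functions have distinct slopes. So there is $c>0$, depending only on the $\tau_j$, such that at some $x\in[(1-\eps/2)t,t]$ their values differ pairwise by at least $c\eps t$. Let $f_\tau(x)$ be the largest value.

Apply \eqref{equnif} to the indices with exponent $\tau$, with $\ee^x$ for $Q$ and a small $\eps'$ for $\eps$. We obtain $n$ with $(1-\eps')x<t_n\leq x$ for which these indices contribute to $L_n(\sum\lambda_je_j)$ at least $\exp(f_\tau(x)-\eps't)$ in absolute value. The other indices contribute at most $\exp(f_\tau(x)-c\eps t+O(\eps't))$. Since $f_\tau(x)\geq\max_{\tau'}f_{\tau'}(t)$, this proves \eqref{equnif} for $J$ if $\eps'$ is small enough in terms of $\eps$.

\medskip

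$(b)$ Consider the space spanned by the sequences $(\cos n\omega_j)_{n\in\Z}$ and $(\sin n\omega_j)_{n\in\Z}$, $j\in J$. The shift acts on it as an isometry for the supremum norm. Its elements satisfy a linear recurrence of order $2|J|$ with non-zero extreme coefficients, so they are determined by any $2|J|$ consecutive terms. By equivalence of norms there is $c>0$ such that, for all $N$ and all $\mu\in\R^J$,
$$\max_{N-2|J|<n\leq N}\Big|\sum_{j\in J}\mu_j\cos(n\omega_j+\varphi_j)\Big|\geq c\max_{j\in J}|\mu_j|.$$
Take $N=\Psi(Q)$ and $\mu_j=\lambda_jB_{j,N}$. For these $n$ we have $Q_n=Q^{1+o(1)}$ and $B_{j,n}/B_{j,N}\to1$, and \eqref{equnif} follows.\qed

\subsection{Proof of parts $(i)$ and $(ii)$ of Theorem \ref{thgal}}

We may assume that $\gamma=\gamma(F)$ is finite. Put $E=\Span_\R(e_1,\ldots,e_k)$, $s=k+m$, $r=|J|$, $T_J=\sum_{j\in J}\tau_j$ and
$$\eta=\sigma_1+\ldots+\sigma_m+\gamma-T_J.$$
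For $1\leq h\leq m$, the space $F\cap(E+\Span_\R(v_h,\ldots,v_p))$ contains $E$ and has dimension at least $s-h+1$. Choosing $b_{k+h}$ in it successively for $h=m,\ldots,1$, and putting $b_j=e_j$ for $j\leq k$, we obtain a basis $(b_1,\ldots,b_s)$ of $F$ with
$$|L_n(b_i)|\leq Q_n^{c_i+o(1)},\qquad\mbox{where } c_j=-\tau_j\ \ (j\leq k)\ \mbox{ and }\ c_{k+h}=\sigma_h.$$
We insert the $p$ coordinate forms at the beginning of the sequence, as $L_{1-p},\ldots,L_0$, with $t_n=0$ for $n\leq0$. There are then exactly $s$ jumps $n_1>\ldots>n_s$ relative to any $N\geq1$.

\begin{Lemma}\label{lemdet}
As $N\to\infty$ we have
$$(T_J-\gamma)t_N\leq\sum_{h=1}^m\sigma_ht_{n_{r+h}}-\rho\sum_{l=r+m+1}^st_{n_l}+o(t_N),$$
where $\rho=\min_{j\notin J}\tau_j$, and the last sum is omitted if $r=k$.
\end{Lemma}

\begin{proof}
Let $D=\det[L_{n_l}(b_i)]_{1\leq l,i\leq s}$. The forms $L_{n_l}$ are independent on $F$ and take integer values on the lattice $F\cap M_N$. Hence $|D|\geq\exp(-\gamma t_N+o(t_N))$.

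To bound $D$ from above, note that $|L_n(b_i)|\leq\exp(c_it_n+o(t_N))$ uniformly for $n\leq N$. Fix $\eps\in(0,1)$, and call $n$ \emph{late} if $t_n>(1-\eps)t_N$. If $n$ is not late, apply \eqref{equnif} with $\log Q=t_n+\eps t_N$. The indices $n'$ occurring there satisfy $t_n<t_{n'}\leq t_n+\eps t_N$, so that $n<n'\leq N$. By the Hahn--Banach theorem, $L_n$ coincides at the points $e_j$, $j\in J$, with a combination $\sum a_{n'}L_{n'}$ such that
$$\sum|a_{n'}|\leq\sum_{j\in J}|L_n(e_j)|Q^{\tau_j+\eps}\leq\exp(O(\eps t_N)).$$
By \S\ref{subjump} we may subtract these combinations from the rows that are not late, without changing $D$. Afterwards the entry in position $(l,i)$ is at most $\exp(c_it_{n_l}+O(\eps t_N))$ in absolute value, and it vanishes if $i\in J$ and $n_l$ is not late.

In a non-zero term of the expansion of $D$, the $r$ columns in $J$ are therefore matched with late rows. Since $t_{n_l}=t_N+O(\eps t_N)$ for every late row, we may assume in estimating this term that they are matched with the first $r$ rows. The rearrangement inequality for the other columns gives
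$$\log|D|\leq-T_Jt_N+\sum_{h=1}^m\sigma_ht_{n_{r+h}}-\rho\sum_{l>r+m}t_{n_l}+O(\eps t_N)$$
for large $N$, with an implied constant independent of $\eps$. The lemma follows.
\end{proof}

Since $0\leq t_{n_l}\leq t_N$, Lemma \ref{lemdet} gives $\eta\geq0$, which is $(i)$.

\bigskip

We turn to $(ii)$. Suppose first that some $z\in F\setminus E$ satisfies $L_n(z)=0$ for all large $n$. Then $(i)$, applied to $e_1,\ldots,e_k,z$ with the same $J$, gives $\eta\geq\sigma_m$, which is enough.

Otherwise, for any $a_0\geq1$ the forms $L_n$ with $n\geq a_0$ have rank at least $s-\dim Z\geq r+m+1$ on $F$. Choose an interval $[a,N]\subset[a_0,\infty)$, minimal for inclusion, such that $L_a,\ldots,L_N$ have rank at least $r+m+1$ on $F$. The forms indexed by $[a+1,N]$ and by $[a,N-1]$ span two distinct spaces of dimension $r+m$. So those indexed by $[a+1,N-1]$ have rank at most $r+m-1$.

Thus $n_{r+m+1}=a$ for the jumps relative to $N$, while $n_{r+m}\leq a$ for the jumps relative to $N-1$. Let $a_0\to\infty$, and recall that $t_{N-1}\sim t_N$. Two applications of Lemma \ref{lemdet} give
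$$\eta t_N\geq\rho t_a+o(t_N)\qquad\mbox{and}\qquad\eta t_N\geq\sigma_m(t_N-t_a)+o(t_N).$$
Multiplying the first inequality by $\sigma_m$, the second by $\rho$, and adding, we get $(\rho+\sigma_m)\eta\geq\rho\sigma_m$.\qed

\subsection{Proof of part $(iii)$ of Theorem \ref{thgal}}\label{subiii}

Thanks to uniformity, the argument used in \cite{FZ} for one point applies directly. Let $P$ be a non-zero point of $M_{\Psi(Q)}$ of the given form, and put $e=\sum_{j\in J}\lambda_je_j$. Then $|L_n(P-e)|\leq Q^{-\eps+o(1)}$ uniformly for $n\leq\Psi(Q)$.

Since $P$ is a non-zero integer point and $\norm{P-e}\ll Q^{-\eps}$, we have $\max_{j\in J}|\lambda_j|\gg1$. Hence the solution $X$ of $\max_{j\in J}|\lambda_j|X^{-\tau_j}=Q^{-\eps/2}$ satisfies $Q^c\leq X\leq Q$, for some $c>0$ independent of $Q$ and $P$. Apply \eqref{equnif} with $X$ and a small $\eps'$. It provides $n\leq\Psi(Q)$ such that
$$Q^{-\eps/2-\eps'}\leq|L_n(e)|\leq Q^{-\eps/2+O(\eps')}.$$
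If $\eps'$ is small enough and $Q$ is large, we obtain $0<|L_n(P)|<1$. This contradicts $L_n(P)\in\Z$.\qed

\subsection{A rearrangement lemma}\label{sublem}

When $\theta>1$, the row operations of \S\ref{subjump} have a cost, which depends on the positions of the jumps and on the irregularities of $(t_n)$. The next lemma shows that it suffices to test consecutive jumps in a geometric progression.

Let $(t_n)$ be any sequence with $0<t_n\leq t_{n+1}\leq\theta t_n$, and let $(c_i)_{i\in S}$ be a finite family of real numbers. For $I\subset S$ let $c_1^I\leq c_2^I\leq\ldots$ be the $c_i$, $i\in I$, in non-decreasing order, and put
$$B_n(I)=\sum_{l=1}^{|I|}c_l^It_{n+l-1}.$$

\begin{Lemma}\label{lemrearr}
Let $J\subset S$ be non-empty, and assume that $\sum_lc_l^I\theta^{l-1}<0$ whenever $J\subset I\subset S$. Then there is $\kappa>0$ such that, for any enumeration $i_1,\ldots,i_h$ of $S\setminus J$ and any $N>n_1>\ldots>n_h$,
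\begin{equation}\label{eqrearr}
B_N(J)+\sum_{l=1}^h\Big(B_{n_l}(J\cup\{i_l\})-B_{n_l+1}(J)\Big)\leq-\kappa t_N.
\end{equation}
\end{Lemma}

\begin{proof}
For an index $a$, put $t^{[a]}_n=t_n$ if $n\leq a$, and $t_n^{[a]}=\theta^{n-a}t_a$ if $n\geq a$. Then $t^{[a]}_{n+1}-t^{[a]}_n\geq t_{n+1}-t_n$ for all $n$. Let $B_n^{[a]}(I)$ be the sum $B_n(I)$ formed with this sequence. For $J\subset I\subset S$ put
$$\Phi_n(I)=\max_{a\geq n}B_n^{[a]}(I)\geq B_n(I).$$

Let us compute this maximum. Put $C_l=\sum_{i\geq l}c_i^I\theta^{i-l}$, so that $C_1<0$, and let $l^*$ be the largest $l$ with $C_l<0$. Then $c_l^I<0$ for $l\leq l^*$. Since $C_l=c_l^I+\theta C_{l+1}$, we also have $C_l<0$ for $l\leq l^*$. Now for $1\leq l\leq|I|$,
$$B_n^{[n+l-1]}(I)=\sum_{i<l}c_i^It_{n+i-1}+C_lt_{n+l-1},$$
and larger values of $a$ give nothing new. Passing from $l$ to $l+1$ adds $-C_{l+1}(\theta t_{n+l-1}-t_{n+l})$, so the maximum is attained at $l=l^*$. Thus $\Phi_n(I)$ is a combination of $t_n,\ldots,t_{n+l^*-1}$ with negative coefficients that do not depend on $n$. In particular there is $\kappa_0>0$ such that
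\begin{equation}\label{eqphi1}
\Phi_n(I)\leq-\kappa_0t_n\qquad\mbox{and}\qquad\Phi_{n'}(I)\leq\Phi_n(I)-\kappa_0(t_{n'}-t_n)\quad\mbox{for }n'\geq n.
\end{equation}

Next let $i\in S\setminus I$ and $a\geq n+1$. Inserting $c_i$ at its place in the sorted list gives
$$B_n^{[a]}(I\cup\{i\})-B_{n+1}^{[a]}(I)=c_it_n+\sum_{l=1}^{|I|}\max(0,c_i-c_l^I)\big(t_{n+l}^{[a]}-t_{n+l-1}^{[a]}\big).$$
The right-hand side does not increase if we replace $t^{[a]}$ by $t$ and $I$ by $J$, because $c_l^I\leq c_l^J$ for $l\leq|J|$. Therefore
\begin{equation}\label{eqphi2}
\Phi_{n+1}(I)+B_n(J\cup\{i\})-B_{n+1}(J)\leq\Phi_n(I\cup\{i\}).
\end{equation}

Put $n_0=N$. Starting from $B_N(J)\leq\Phi_N(J)$, and using \eqref{eqphi1} and \eqref{eqphi2} alternately, we see that the left-hand side of \eqref{eqrearr} is at most $-\kappa_0U$, where
$$U=t_{n_h}+\sum_{l=1}^h(t_{n_{l-1}}-t_{n_l+1}).$$
Finally $t_{n_{l-1}}\leq(t_{n_{l-1}}-t_{n_l+1})+\theta t_{n_l}$ for each $l$, so that $t_N\leq\theta^hU$.
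\end{proof}

\subsection{Proof of part $(i)$ of Theorem \ref{thgap}}\label{subgap}

Assume that \eqref{eqgap} fails; this includes the case $s=k$. It still fails if $\theta$ is slightly increased. After such an increase, we may pass to a subsequence and assume that
$$0<(1+\eps)t_n\leq t_{n+1}\leq\theta t_n$$
for all $n$, with some fixed $\eps>0$. Indeed it suffices to keep, after a term $t$, the first term which is at least $(1+\eps)t$.

Complete $b_j=e_j$ $(j\leq k)$ to a basis $(b_1,\ldots,b_s)$ of $F$. Put $c_j=-\tau_j$ for $j\leq k$, and $c_j=1$ for $j>k$. Let $J\subset\unk$ contain one index for each value of the exponents, and let $r=|J|$. If $I\supset J$ contains exactly $h$ elements of $\unk$, then
$$\sum_lc_l^I\theta^{l-1}\leq\theta^{h-1}\big(-T_\theta+\theta+\ldots+\theta^{s-k}\big)<0.$$
So Lemma \ref{lemrearr} applies to any $S$ with $J\subset S\subset\{1,\ldots,s\}$.

Let $D_n(I)$ be the determinant of the values of $L_n,\ldots,L_{n+|I|-1}$ at the points $b_i$, $i\in I$. The rearrangement inequality gives $|D_n(I)|\leq\exp(B_n(I)+o(t_n))$. For $I=J$ the $c_i$ are distinct and the entries have exact sizes. As in \cite[Lemma 3]{F}, one term of the expansion then dominates all others, here by a factor $\exp(ct_n)$ with $c>0$. Hence $|D_n(J)|=\exp(B_n(J)+o(t_n))$. We discard the finitely many initial terms needed to have $D_n(J)\neq0$ for all $n$.

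There is now a unique form $\widetilde L_n\in L_n+\Span_\R(L_{n+1},\ldots,L_{n+r})$ vanishing at all $b_j$, $j\in J$. For $i\notin J$ it satisfies
\begin{equation}\label{eqtilde}
|\widetilde L_n(b_i)|=\frac{|D_n(J\cup\{i\})|}{|D_{n+1}(J)|}\leq\exp\big(B_n(J\cup\{i\})-B_{n+1}(J)+o(t_n)\big).
\end{equation}

Let $V$ be the span of the restrictions to $F$ of all the $L_n$. Choose $S\supset J$ such that the evaluations at $b_i$, $i\in S$, form a basis of the dual of $V$, and let $h=|S|-r$. For large $N$, the jumps relative to $N+r-1$ are $N+r-1,\ldots,N$, followed by $h$ indices $n_1>\ldots>n_h$. Let $D$ be the determinant of the values of the corresponding forms at the $b_i$, $i\in S$. Since $F$ is defined over $\Q$, all the $L_n$ lie in a fixed lattice of $V$. So $|D|$ is bounded from below by a positive constant.

On the other hand, \S\ref{subjump} allows us to replace each $L_{n_l}$ by $\widetilde L_{n_l}$, whence
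$$D=\pm D_N(J)\det\big[\widetilde L_{n_l}(b_i)\big]_{1\leq l\leq h,\ i\in S\setminus J}.$$
By \eqref{eqtilde} and Lemma \ref{lemrearr} we get $|D|\leq\exp(-\kappa t_N+o(t_N))$, a contradiction.\qed

\section{Optimality and consequences}\label{secopt}

We prove the converse parts of Theorems \ref{thgap} and \ref{threp}, and then give two corollaries. The first construction is a weighted analogue of the regular graphs of Schmidt and Summerer \cite{SS}. The second is in the spirit of their parametric geometry of numbers (see also \cite{Roy}) and of Khintchine's construction of singular vectors. No result from these works is needed.

\subsection{Proof of part $(ii)$ of Theorem \ref{thgap}}

Write a list realizing $T_\theta$ in non-increasing order, as $y_1\geq\ldots\geq y_h$. Let $0=l_0<l_1<\ldots<l_r=h$ mark the ends of its blocks of equal values. Put $m=s-k$ and $d=h+m$. Let $t_n=\theta^n$ if $\theta>1$, and $t_n=n^2$ if $\theta=1$. Put $Q_n=\lceil\ee^{t_n}\rceil$, $g_n=t_n-t_{n-1}$, and
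$$A_{n,l}=\exp(y_1g_{n+1}+\ldots+y_lg_{n+l})\qquad(0\leq l\leq h).$$
Fix a large $n_0$. Let $L_{n_0},\ldots,L_{n_0+d-1}$ be the coordinate forms on $\R^d$, and define integer forms by
\begin{equation}\label{eqrec}
L_{n+d}=\sum_{j=0}^r(-1)^j\lfloor A_{n,l_j}\rfloor L_{n+l_j}\qquad(n\geq n_0).
\end{equation}
For $l\leq h$, the assumption \eqref{eqgap} gives
$$\log A_{n,l}\leq T_\theta\,g_{n+h}\leq(\theta+\ldots+\theta^m)g_{n+h}\leq t_{n+d}-t_{n+h}.$$
By induction $\norm{L_n}\ll(r+1)^n\ee^{t_n}=Q_n^{1+o(1)}$.

Every real solution $(u_n)$ of the recurrence \eqref{eqrec} is equal to $(L_n(e))$ for a unique $e\in\R^d$. Fix the $j$-th block, with value $y$ and length $\mu=l_j-l_{j-1}$, and substitute $u_n=\ee^{-yt_n}z_n$. We have
$$A_{n,l}\,\ee^{-yt_{n+l}}=\ee^{-yt_n}\exp\Big(\sum_{i\leq l}(y_i-y)g_{n+i}\Big).$$
This takes the same value at $l=l_{j-1}$ and at $l=l_j$. Its values at the other ends of blocks, and also $\ee^{-yt_{n+d}}$, are smaller by a factor $O(\ee^{-cg_n})$ with $c>0$. The recurrence thus becomes
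$$z_{n+l_{j-1}}-z_{n+l_j}=R_n(z),\qquad\mbox{where } R_n(z)=\sum_{l=0}^d\eps_{n,l}z_{n+l}\ \mbox{ and }\ \eps_{n,l}=O(\ee^{-cg_n}).$$
Let $(\zeta_n)$ be periodic with period $\mu$. Consider the equations $z_n=\zeta_n$ for $n_0\leq n<n_0+l_{j-1}$, and
$$z_{n+l_{j-1}}=\zeta_{n+l_{j-1}}+\sum_{i\geq0}R_{n+i\mu}(z)\qquad(n\geq n_0).$$
Since $\sum\ee^{-cg_n}$ converges and $n_0$ is large, the contraction principle provides a bounded solution $z$. It satisfies the recurrence, and $z_n-\zeta_n\to0$.

We do this for $\mu$ linearly independent periodic sequences with positive values, and for each block. We obtain $h$ linearly independent vectors of $\R^d$ at which $|L_n|$ has the exact orders $\ee^{-y_1t_n},\ldots,\ee^{-y_ht_n}$.

Finally, view the $L_n$ as forms on $\R^s=\R^d\times\R^{k-h}$ vanishing on the second factor. To each of the $k-h$ deleted exponents we assign a different basis vector of $\R^{k-h}$, and add to it a vector already constructed with the same exponent. This gives the required $e_1,\ldots,e_k$.\qed

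\subsection{A lemma on lattices}

The \emph{shape} of a Euclidean lattice is the ratio of its last successive minimum to its first one. If a lattice of rank $d$ has bounded shape, then so has its dual; moreover its minima and its covering radius (in the space it spans) are comparable with the $d$-th root of its covolume. Below, \emph{unipotent} means upper triangular with 1 on the diagonal.

Let $\Lambda_0\subset\R^d$ be the ring of integers of a totally real field of degree $d$, in its usual embedding. We use the classical fact that $|x_1\cdots x_d|\geq1$ at its non-zero points.

\begin{Lemma}\label{lemlat}
Given $d$, $C$ and $\eps>0$, there exists $C'$ with the following property. For any lattice $\Lambda\subset\R^d$ of shape at most $C$ there is a unipotent matrix $h$, with $\norm{h-I}\leq\eps$, such that $gh\Lambda$ has shape at most $C'$ for every $g=\mathrm{diag}(g_1,\ldots,g_d)$ with $g_1\geq\ldots\geq g_d>0$.
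\end{Lemma}

\begin{proof}
We may assume that $\Lambda$ has covolume 1. It has a basis whose matrix is bounded, together with its inverse, in terms of $d$ and $C$. Approximate this basis by points of $N^{-1}\Lambda_0$, where $N$ is large in terms of $d$, $C$, $\eps$. We get a matrix $A=I+O(1/N)$ with $A\Lambda\subset N^{-1}\Lambda_0$.

The non-zero points of $gA\Lambda$ satisfy $|x_1\cdots x_d|\geq N^{-d}\det g$. By Minkowski's second theorem, $gA\Lambda$ has bounded shape. Write $A=h'h$ with $h'$ lower triangular and $h$ unipotent, both being $I+O(1/N)$. Then $gh'g^{-1}=I+O(1/N)$ too, so that $gh\Lambda=(gh'g^{-1})^{-1}gA\Lambda$ has bounded shape.
\end{proof}

\subsection{Proof of part $(ii)$ of Theorem \ref{threp}}

Put $m=s-k\geq1$. An example for the exponents $\lambda\tau_j$, with $\lambda\geq1$, gives one for the $\tau_j$ upon replacing $Q_n$ by $\lceil Q_n^\lambda\rceil$. So we may assume that equality holds in \eqref{eqrep}:
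$$\eta:=m-T=\frac{\rho}{1+\rho}.$$
Let $a_1>\ldots>a_r$ be the distinct exponents, and $\rho_1,\ldots,\rho_q$ the remaining ones, so that $q=k-r$ and $\rho=\min\rho_i$. Put $d=r+m$ and $a_{r+1}=\ldots=a_d=-1$. Then $a_1+\ldots+a_d=-\eta$ and $\R^s=\R^d\oplus\R^q$.

The plan is to take the forms, for a very long time, in a group $W_\nu$ of rank $d$. For a limited time we then take them in a subgroup $W'_\nu$ of rank $d-1$. This leaves room to adjoin a new form, which produces $W_{\nu+1}$. The points with exponents $\rho_i$ are defined only at the end.

\paragraph{Frames and moves.}
A \emph{frame} is a basis $(b_1,\ldots,b_d)$ of $\R^d$. Given a frame and a form $L$ on $\R^s$, we put
$$\pi_t(L)=\big(\ee^{a_1t}L(b_1),\ldots,\ee^{a_dt}L(b_d)\big)\in\R^d.$$
A \emph{move at time $u$} by a unipotent matrix $h$ is the change of frame which replaces $\pi_u$ by $h\pi_u$. It multiplies $\pi_t$ by the unipotent matrix with entries
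\begin{equation}\label{eqconj}
h_{ij}\,\ee^{(a_i-a_j)(t-u)}.
\end{equation}
For $t\leq u$ these entries are no larger than those of $h$ in absolute value.

We proceed in stages $\nu=1,2,\ldots$, and stage $\nu$ defines three times $u_\nu<v_\nu<w_\nu$. At its beginning we have a frame, a group $W_\nu$ of integer forms on $\R^s$ of rank $d$, and a basis $(f_{\nu,1},\ldots,f_{\nu,q})$ of their common kernel. We require $\pi_t(W_\nu)$ to be a lattice in $\R^d$ whose shape is bounded for $t\geq w_{\nu-1}$. Its covolume is a constant times $\ee^{-\eta t}$.

To start, let $v_0=w_0=0$, let $W_1$ consist of the integer forms vanishing on $\R^q$, let $(f_{1,i})$ be the canonical basis of $\R^q$, and choose the frame so that $\pi_0(W_1)=\Lambda_0$. We put
$$\beta_{\nu,i}=(\nu!)^{-i}\qquad\mbox{and}\qquad\delta_\nu=q^{-1}4^{-\nu}\exp(-v_{\nu-1}^2).$$

\paragraph{Stage $\nu$.}
Let $u$ be a large parameter. In the three steps below, implied constants and bounds on shapes may depend on $\nu$ and on the previous stages, but \emph{not on $u$}. A move is \emph{small} if $\norm{h-I}\leq2^{-\nu}$.

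\medskip

\noindent\emph{Step 1.} The dual of $\pi_u(W_\nu)$ has all its minima $\asymp\ee^{\eta u/d}$. So it contains a primitive vector $\xi$, with $\xi_1>0$ and $\xi_1\asymp\ee^{\eta u/d}$, which makes an angle with the first axis smaller than any prescribed constant. Define $P_\nu\in\R^d$ by $L(P_\nu)=\xi\cdot\pi_u(L)$ for all $L$. Evaluation at $P_\nu$ maps $W_\nu$ onto $\Z$; let $W'_\nu$ be its kernel.

Make the small move at time $u$ whose matrix is the identity with its first row replaced by $\xi/\xi_1$. Put $v=u+a_1^{-1}\log\xi_1$, so that $v>u$. Now $L(P_\nu)$ is the first coordinate of $\pi_v(L)$. Hence $\pi_t(W_\nu)$ is a union of translates of $\pi_t(W'_\nu)$, one in each of the hyperplanes $x_1\in\ee^{a_1(t-v)}\Z$.

The lattice $\pi_u(W'_\nu)$ has covolume $\asymp\ee^{-\eta u(d-1)/d}$ and first minimum $\gg\ee^{-\eta u/d}$, so its shape is bounded. Apply Lemma \ref{lemlat} to the last $d-1$ coordinates. After a second small move at time $u$, the shape of $\pi_t(W'_\nu)$ is bounded for $t\geq u$; its covolume decreases with $t$. Therefore
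\begin{equation}\label{eqcov1}
\pi_t(W_\nu)\mbox{ has covering radius }O(1)\mbox{ for }u\leq t<v.
\end{equation}
Moreover $\pi_v(W'_\nu)$ has the same covolume as $\pi_v(W_\nu)$, which is $\asymp\ee^{-\eta v}$.

\medskip

\noindent\emph{Step 2.} Make the move at time $v$ whose matrix is the identity with its first row replaced by $(1,-1,\ldots,-1)$. This is the only move of the stage that is not small. Now $L(P_\nu)$ is the sum of the coordinates of $\pi_v(L)$.

Let $\pi'_t$ consist of the first $d-1$ coordinates of $\pi_t$. Then $\pi'_v(W'_\nu)$ has bounded shape and covolume $\asymp\ee^{-\eta v}$. Apply Lemma \ref{lemlat} to these coordinates. After a small move at time $v$, the lattice $\pi'_t(W'_\nu)$ has bounded shape for $t\geq v$, and covolume
$$\asymp\exp\big(-\eta v+(1-\eta)(t-v)\big).$$
Since $\eta=\rho/(1+\rho)$, this exponent is negative until the time $w=(1+\rho)v$, at which it vanishes. In the present frame we have
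\begin{equation}\label{eqP}
P_\nu=\sum_{j=1}^d\xi_{\nu,j}\,\ee^{a_jv}b_j,
\end{equation}
where $\xi_{\nu,d}=1$ and $|\xi_{\nu,j}-1|\leq c_d2^{-\nu}$, with $c_d$ depending only on $d$. So $\pi_t(W'_\nu)$ spans the hyperplane $H_t$ with equation $\sum_j\xi_{\nu,j}\ee^{a_j(v-t)}x_j=0$. For $t\geq v$, the last coefficient $\ee^{t-v}$ of this equation is the largest one up to a constant. Projection of $H_t$ to the first $d-1$ coordinates therefore distorts lengths by a bounded factor. It follows that
\begin{equation}\label{eqcov2}
\pi_t(W'_\nu)\mbox{ has covering radius }O(1)\mbox{ in }H_t\mbox{ for }v\leq t<w,
\end{equation}
and that all minima of $\pi_w(W'_\nu)$ are $\asymp1$.

\medskip

\noindent\emph{Step 3.} Put $\alpha_{\nu,i}=(-1)^\nu\beta_{\nu,i}\ee^{-\rho_iv}$, and choose $i_0$ such that $\alpha=|\alpha_{\nu,i_0}|$ is maximal; thus $\alpha\asymp\ee^{-\rho v}$. The $f_{\nu,i}$ form a basis of a subspace defined over $\Q$. So the vectors $(L(f_{\nu,i}))_i$, where $L$ runs through the integer forms, make up a lattice in $\R^q$. Given $R>0$, we can therefore find an integer form $L^*$ with
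$$L^*(f_{\nu,i})=R\alpha_{\nu,i}/\alpha+O(1)\quad(1\leq i\leq q),\qquad L^*(P_\nu)=-R/\alpha+O(1),$$
the errors being bounded independently of $R$. Indeed the last condition is achieved by adding an element of $W_\nu$. Put
$$\Delta_{\nu,i}=-\frac{L^*(f_{\nu,i}+\alpha_{\nu,i}P_\nu)}{L^*(f_{\nu,i_0})}\,f_{\nu,i_0}=O(1/R).$$
We fix $R$, independent of $u$, so that $\norm{\Delta_{\nu,i}}\leq\delta_\nu$, and we let
$$f_{\nu+1,i}=f_{\nu,i}+\alpha_{\nu,i}P_\nu+\Delta_{\nu,i},\qquad W_{\nu+1}=W'_\nu\oplus\Z L^*.$$
The forms in $W_{\nu+1}$ vanish at the $f_{\nu+1,i}$. These vectors are independent, because their components in $\R^q$ differ from the canonical basis vectors by at most $\sum_\mu\delta_\mu\leq1/(3q)$.

Since $|L^*(P_\nu)|\asymp\ee^{\rho v}=\ee^{w-v}$, the distance of $\pi_w(L^*)$ to $H_w$ is $\asymp1$. So $\pi_w(W_{\nu+1})$ is a lattice with all minima $\asymp1$. By Lemma \ref{lemlat}, after a small move at time $w$ the shape of $\pi_t(W_{\nu+1})$ is bounded for $t\geq w$. As its covolume decreases,
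\begin{equation}\label{eqcov3}
\pi_t(W_{\nu+1})\mbox{ has covering radius }O(1)\mbox{ for }t\geq w.
\end{equation}

Let $C_\nu\geq1$ bound the radii in \eqref{eqcov1}, \eqref{eqcov2} and \eqref{eqcov3}. It does not depend on $u$, so we may now fix a large
$$u=u_\nu\geq2w_{\nu-1}+\nu^2+\nu\log C_\nu.$$
This determines $v=v_\nu$ and $w=w_\nu$, and ends the stage.

\paragraph{The limit frame.}
From now on implied constants do not depend on $\nu$. For a given $t$, consider the matrices \eqref{eqconj} attached to all moves at times greater than $t$. The sum of their distances to the identity is bounded independently of $t$. Indeed stage $\mu$ has four small moves, and its remaining move contributes $O(\ee^{-(a_1-a_2)(v_\mu-t)})$, where $a_1>a_2$. For $t=v_\nu$ this sum tends to 0 as $\nu\to\infty$. So the product of these matrices converges to a unipotent matrix, which is bounded together with its inverse, and which tends to the identity along $t=v_\nu$.

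The frames therefore converge to a frame $(b_1,\ldots,b_d)$, which we use henceforth. In this frame the radii \eqref{eqcov1}, \eqref{eqcov2}, \eqref{eqcov3} are $O(C_\nu)$ for $u_\nu\leq t<u_{\nu+1}$. Moreover \eqref{eqP} holds with new coefficients $\xi_{\nu,j}$, which tend to 1 as $\nu\to\infty$. Put $A_t=\nu C_\nu$ for $u_\nu\leq t<u_{\nu+1}$. Then $A_t=\ee^{o(t)}$, and the radii are $o(A_t)$.

Let $t$ be a large integer, let $Q_t=\lceil\ee^t\rceil$, and now define $\nu$ by $v_{\nu-1}\leq t<v_\nu$. If $t\geq w_{\nu-1}$ we choose $L_t\in W_\nu$ such that
\begin{equation}\label{eqLb}
L_t(b_j)=(1+o(1))A_t\,\ee^{-a_jt}
\end{equation}
for all $j\leq d$. If $t<w_{\nu-1}$, the hyperplane spanned by $\pi_t(W'_{\nu-1})$ contains a point $(A_t,\ldots,A_t,O(A_t))$. We then choose $L_t\in W'_{\nu-1}\subset W_\nu$ satisfying \eqref{eqLb} for $j<d$, and $L_t(b_d)=O(A_t\ee^t)$. Since $r<d$, the points $b_1,\ldots,b_r$ have the exact exponents $a_1,\ldots,a_r$.

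\paragraph{The remaining points.}
Write $\alpha_{\mu,i}P_\mu=\sum_jz_{\mu,i,j}$, where
$$z_{\mu,i,j}=(-1)^\mu\beta_{\mu,i}\,\xi_{\mu,j}\,\ee^{(a_j-\rho_i)v_\mu}b_j,$$
and define $e'_1,\ldots,e'_q$ by the convergent series
$$e'_i=f_{1,i}+\sum_{\mu\geq1}\Big(\Delta_{\mu,i}+\sum_{j\,:\,a_j\leq\rho_i}z_{\mu,i,j}\Big).$$
Looking again at components in $\R^q$, we see that the $b_j$ and the $e'_i$ form a basis of $\R^s$. Since $L_t$ vanishes at $f_{\nu,i}$ and at $\Delta_{\nu,i}$, we have
\begin{equation}\label{eqLe}
L_t(e'_i)=\sum_{\mu\geq\nu}\ \sum_{a_j\leq\rho_i}L_t(z_{\mu,i,j})-\sum_{\mu<\nu}\ \sum_{a_j>\rho_i}L_t(z_{\mu,i,j})+\sum_{\mu>\nu}L_t(\Delta_{\mu,i}).
\end{equation}
Each term of the two double sums is $O\big(A_t\ee^{-\rho_it}\beta_{\mu,i}\ee^{(a_j-\rho_i)(v_\mu-t)}\big)$, where the last exponent is at most 0. The last sum is $O(\ee^{-t^2}\norm{L_t})$. Hence $\norm{L_t}\ll A_t\ee^t+\ee^{-t^2}\norm{L_t}$, which gives $\norm{L_t}\leq Q_t^{1+o(1)}$.

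Since $t\geq(\nu-1)^2$ we have $\beta_{\nu,i}=\ee^{o(t)}$. The following contributions to \eqref{eqLe} are thus $o(A_t\ee^{-\rho_it}\beta_{\nu,i})$:
\begin{itemize}
\item the last sum;
\item the terms with $\mu>\nu$, because $\sum_{\mu>\nu}\beta_{\mu,i}=o(\beta_{\nu,i})$;
\item the terms with $\mu\leq\nu-2$, because then $v_\mu\leq t/2$;
\item if $t<w_{\nu-1}$, the term with $\mu=\nu$ and $j=d$, because then $v_\nu-t\to\infty$.
\end{itemize}
All other terms are given by \eqref{eqLb}, and they all enter \eqref{eqLe} with the sign $(-1)^\nu$. Consequently
$$L_t(e'_i)=(-1)^\nu(1+o(1))A_t\,\ee^{-\rho_it}\big(\beta_{\nu,i}G+\beta_{\nu-1,i}G'\big),$$
where
$$G=\sum_{a_j\leq\rho_i}\ee^{(a_j-\rho_i)(v_\nu-t)}\in[1,d],\qquad G'=\sum_{a_j>\rho_i}\ee^{(a_j-\rho_i)(v_{\nu-1}-t)}\in[0,d].$$
Here $G\geq1$ because $\rho_i$ is one of the $a_j$.

It follows that $|L_t(e'_i)|=Q_t^{-\rho_i+o(1)}$, and that $L_t(e'_i)=o(L_t(b_j))$ if $a_j=\rho_i$. Since $G$ and $G'$ depend on $i$ only through $\rho_i$, we also have $L_t(e'_{i'})=o(L_t(e'_i))$ if $i<i'$ and $\rho_i=\rho_{i'}$. So $b_1,\ldots,b_r,e'_1,\ldots,e'_q$, suitably ordered, are the required points.\qed

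\subsection{Complex numbers and simultaneous approximation}

Equal exponents arise naturally when only the norm of the vector $(L_n(e_j))_{j\leq k}$ is known. In this subsection $Q_{n+1}=Q_n^{1+o(1)}$, $\tau>0$, and the $L_n$ are integer forms with $\norm{L_n}\leq Q_n^{1+o(1)}$.

Suppose that $e_1,\ldots,e_k$ are linearly independent, that $\max_j|L_n(e_j)|=Q_n^{-\tau+o(1)}$, and that no line through the origin contains the vectors $(L_n(e_j))_j$ for all large $n$. Then
\begin{equation}\label{eqmax}
s\geq k+\tau+\frac{\tau}{1+\tau}.
\end{equation}
Indeed, extract a subsequence along which $2Q_n\leq Q_{n+1}=Q_n^{1+o(1)}$. By the Borel--Cantelli lemma, almost every $e$ in the span of the $e_j$ satisfies $|L_n(e)|\geq(\log Q_n)^{-2}\max_j|L_n(e_j)|$ for all large $n$ in this subsequence. Take such an $e$ as the first vector of a new basis of the span. Then $J=\{1\}$ is uniform for the original sequence, $\dim Z<k-1$, and Theorem \ref{thgal} gives \eqref{eqmax}.

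\begin{Cor}
Let $\xi\in\C^p$ satisfy $|L_n(\xi)|=Q_n^{-\tau+o(1)}$, and let $s$ be the dimension of the $\Q$-vector space spanned by its coordinates. If the argument of $L_n(\xi)$ is not eventually constant modulo $\pi$, then $s\geq2+\tau+\frac{\tau}{1+\tau}$, and this bound is optimal for every $\tau$. If the argument is $n\omega+\varphi+o(1)$ with $\omega\notin\pi\Z$, then $s\geq2+2\tau$.
\end{Cor}

\begin{proof}
Take for $e_1$ and $e_2$ the real and imaginary parts of $\xi$, which are independent in both cases. The first bound is \eqref{eqmax}, and it is optimal by Theorem \ref{threp} $(ii)$. In the second case $\{1,2\}$ is uniform by Proposition \ref{propunif} $(b)$, and Theorem \ref{thgal} $(i)$ applies.
\end{proof}

\begin{Cor}
Let $k\geq2$, and let $1,\xi_1,\ldots,\xi_k$ be real numbers, linearly independent over $\Q$. Assume that there are integers $q_n$ and $p_{j,n}$ with
$$|q_n|\leq Q_n^{1+o(1)}\qquad\mbox{and}\qquad\max_{1\leq j\leq k}|q_n\xi_j-p_{j,n}|=Q_n^{-\tau+o(1)}.$$
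Then $\tau\leq(\sqrt5-1)/2$. For every $k\geq2$, equality is attained by suitable $\xi_1,\ldots,\xi_k$.
\end{Cor}

\begin{proof}
Let $e_j=(\xi_j,0,\ldots,-1,\ldots,0)\in\R^{k+1}$, with $-1$ in position $j+1$, and let $L_n$ have coefficients $(q_n,p_{1,n},\ldots,p_{k,n})$. Suppose that the vectors $(L_n(e_j))_j$ lie on a line through the origin for large $n$. Then the corresponding coefficient vectors span a rational subspace of dimension at most 2. Dividing them by $q_n$ and passing to the limit, we find that it contains $(1,\xi_1,\ldots,\xi_k)$, which is impossible. So \eqref{eqmax} holds with $s=k+1$, and it reads $\tau^2+\tau\leq1$.

Conversely, let $\tau^2+\tau=1$ and apply Theorem \ref{threp} $(ii)$ with $s=k+1$ and all exponents equal to $\tau$. At each non-zero point of the hyperplane spanned by the $e_j$, the values of $L_n$ tend to 0 and are eventually non-zero. So this hyperplane contains no non-zero rational point. It is therefore orthogonal to a vector $(1,\xi_1,\ldots,\xi_k)$ with $\Q$-linearly independent coordinates, and the coefficients of the $L_n$ give the required approximations.
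\end{proof}

\end{document}
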